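\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact States with Any Number of Counter-propagating Clusters in the Attractive Hamiltonian Mean-field Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the Hamiltonian mean-field model show long-lived states in which several clusters of trapped particles travel at different velocities. These states have so far been described by approximate superpositions of waves. We prove that the Vlasov limit of the model has exact solutions of this kind, with any number of clusters and any velocities whose differences are commensurate. No cluster ever loses a particle. The solutions exist arbitrarily close to every homogeneous state in the Sobolev space $H^s$ for $s<3/2$, and this threshold is sharp. At high energy they also exist with a magnetization of order one. We further show that a standing wave of zero mean can hold two clusters at rest, and give a criterion that separates clumps of particles from holes.
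\end{abstract}

\maketitle

\section{Introduction}

A system of $N$ particles with long-range interactions usually settles into a quasi-stationary state (QSS) long before it reaches thermal equilibrium \cite{Campa,Levin}. As $N\to\infty$, its dynamics on any finite time interval is given by the Vlasov equation \cite{Braun}. It is therefore natural to ask which of the structures seen in a QSS correspond to exact, permanent solutions of that equation.

In the Hamiltonian Mean-field (HMF) model \cite{Antoni}, a common structure is a pair of counter-propagating clusters. Antoniazzi \emph{et al.}\ \cite{Antoniazzi} attributed it to trapping by two waves. Rivera and Navarro \cite{Rivera} mapped numerically the states with two, three, five and more clusters, and proposed that the cluster at rest is trapped by a standing wave. Multiple trapping regions also appear in plasma simulations \cite{Carril}.

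A single traveling cluster is an exact Bernstein--Greene--Kruskal (BGK) wave \cite{BGK,Holloway}. For the Vlasov--Poisson system, Lin and Zeng \cite{LinZeng} proved that such waves exist arbitrarily close to homogeneous states in $H^s$ for $s<3/2$, but not close to stable ones for $s>3/2$. For the HMF model, sufficiently smooth small perturbations of stable homogeneous states are Landau damped \cite{Faou}, and the stability of small single waves was recently analyzed in Ref.~\cite{Bian}.

Much less is known about several clusters. Buchanan and Dorning \cite{Buchanan} superposed small BGK waves by using approximate invariants of the particle motion. Barr\'e and Yamaguchi \cite{Barre} and Yamaguchi \cite{Yamaguchi} developed asymptotic and phenomenological theories of this type for the HMF model. Franzoi and Roulley \cite{Franzoi} constructed exact quasi-periodic Vlasov--Poisson solutions, which are deformed strips in phase-space and contain no trapped clusters. To our knowledge, no exact bounded solution with clusters trapped at two different velocities has been given. The difficulty is that the field is not static in any frame, so the one-particle energy cannot be used to build the distribution.

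In this paper, such solutions are constructed for any number of clusters. We replace the approximate invariants of Ref.~\cite{Buchanan} by exact invariant curves from Kolmogorov--Arnold--Moser (KAM) theory. The distribution varies only across these curves and is constant in the gaps between them, where the motion may be chaotic. A fixed-point argument then makes the field self-consistent. All results are analytical.

\section{The Hamiltonian Mean-field model}

For $N\to\infty$, the distribution $f(\theta,p,t)$, with $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$, obeys
\begin{align}
\partial_t f+p\,\partial_\theta f+F\,\partial_p f=0\,,\qquad F=\operatorname{Im}\big(M(t)e^{-i\theta}\big)\,,\label{vlasov}
\end{align}
where the magnetization $M=M_x+iM_y$ satisfies
\begin{align}
M=M[f]:=\int e^{i\theta}f\,d\theta\,dp\,.\label{selfc}
\end{align}
A function is \emph{transported} if it is constant along the trajectories of $\dot\theta=p$, $\dot p=F$. A \emph{solution} is a bounded, integrable, transported $f\ge0$ that satisfies Eq.~\eqref{selfc}. Physical states have unit mass $\int f\,d\theta\,dp$, but we allow other masses during the construction. Solutions are mapped to solutions by Galilean boosts and by the scaling
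\begin{align}
f\mapsto Vf(\theta,p/V,Vt)\,,\label{scaling}
\end{align}
which multiplies velocities by $V$, and the mass and $M$ by $V^2$.

We prescribe distinct cluster velocities $c_1,\dots,c_n$ in a lattice $\Lambda=v_0+\omega\mathbb Z$, and put $T=2\pi/\omega$. This is no restriction for $n=2$, and allows a dense set of velocities for every $n$. For $\gamma>0$ and $\tau\ge2$, let
\begin{align}
\mathcal D=\{\nu\in\mathbb R:\ |q\nu-l|\ge\gamma q^{-\tau}\ \text{for all integers } q\ge1,\ l\}\,.
\end{align}
The complement of this closed set has measure $O(\gamma)$ in $[0,1]$.

A \emph{background} is a compactly supported function $f_b(p)\ge0$ of bounded variation whose derivative $df_b$ is supported in $v_0+\omega\mathcal D$. It is constant near each $c\in\Lambda$, so its dielectric function
\begin{align}
D(c)=1+\pi\int\frac{df_b(p)}{p-c}\,,\qquad c\in\Lambda\,,\label{diel}
\end{align}
is well defined and real. Integration by parts gives $D(c)=1+O(c^{-2})$ for large $|c|$, and
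\begin{align}
f_b(c)=0\quad\Longrightarrow\quad D(c)=1+\pi\int\frac{f_b\,dp}{(p-c)^2}\ge1\,.\label{empty}
\end{align}

The shape of a cluster is described with the pendulum $y^2/2-\cos x$. For $0<\nu<1/2\pi$, let $U(\nu)$ be the region enclosed by its orbit of period $1/\nu$ around the origin. A \emph{profile} is a function
\begin{align}
G(x,y)=\int \mathbf 1_{U(\nu)}(x,y)\,d\mu(\nu)\,,
\end{align}
where $\mu\neq0$ is a finite positive measure on a compact subset of $\mathcal D\cap(0,1/2\pi)$. A point mass gives a water-bag. We set $\kappa=\int G\cos x\,dx\,dy$. This number is positive, because the width of $U(\nu)$ in $y$ decreases with $|x|$.

Our main result is the following. All limits are for $\varepsilon\to0$, uniformly in $t$.

\begin{theorem}\label{main}
Let $G$ be a profile and $f_b$ a background with $D\ne0$ on $\Lambda$. Fix $a_1,\dots,a_n>0$ and put $\delta_j=\sqrt{\varepsilon a_j}$. For every sufficiently small $\varepsilon>0$ there is a solution
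\begin{align}
f=b+\sum_{j=1}^n h_jg_j\,,\label{form}
\end{align}
where $b$ and the $g_j$ are transported and the $h_j$ are constants, with these properties.

(i) It is periodic in a moving frame,
\begin{align}
f(\theta+v_0T,p,t+T)=f(\theta,p,t)\,,\label{periodic}
\end{align}
and $M(t)=\varepsilon\sum_ja_je^{ic_jt}+o(\varepsilon)$. If $f_b\neq0$, then $f$ has the same mass as $f_b$.

(ii) The function $b$ tends to $f_b$ in $L^1$ and is constant in a fixed strip around each line $p=c_j$. In the variables $x=\theta-c_jt$, $y=(p-c_j)/\delta_j$, the cluster $g_j$ equals $G\circ\Xi_{j,t}$, where the diffeomorphism $\Xi_{j,t}$ tends to the identity locally in $C^2$. Its particles satisfy $|\theta-c_jt|<\pi$ and $|p-c_j|<2\delta_j$ for all $t$, with $\theta$ followed continuously. Its height is
\begin{align}
h_j=\delta_j\left[D(c_j)/\kappa+o(1)\right].\label{height}
\end{align}

(iii) If $\Lambda=-\Lambda$, $f_b$ is even, and the set of pairs $(c_j,a_j)$ is invariant under $c\to-c$, then we may take $f(-\theta,-p,t)=f(\theta,p,t)$, so that $M_y=0$.

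(iv) If $f_b$ and $G$ are Lipschitz and belong to $H^s$, with $1\le s<3/2$, then $f$ is Lipschitz and $f\to f_b$ in $H^s$.
\end{theorem}

The next two subsections prove the theorem. By a boost and Eq.~\eqref{scaling}, we may assume there that $\Lambda=\mathbb Z$ and $T=2\pi$.

\subsection{Invariant phase-space structures}

We use the KAM theorem in its Whitney-smooth form, due to P\"oschel \cite{Poschel} and, for maps, to Shang \cite{Shang}; see also Ref.~\cite{Broer}.

\medskip\noindent\textbf{KAM theorem.} \emph{Let $P_0(\psi,I)=(\psi+2\pi\nu(I),I)$ on a closed annulus $\mathcal A$, with $\nu$ real analytic and $\nu'\ne0$. Let $\mathcal C$ be a compact set of interior values of $I$ with $\nu(\mathcal C)\subset\mathcal D$. Let $P$ be real analytic, exact area-preserving, and sufficiently close to $P_0$ on a fixed complex neighborhood of $\mathcal A$. Then there is a smooth diffeomorphism $\Psi$ with $P\circ\Psi=\Psi\circ P_0$ on $\mathbb T\times\mathcal C$, and $\Psi\to\mathrm{id}$ in $C^2$ as $P\to P_0$.}
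\medskip

By a cutoff, we take $\Psi$ equal to the identity near the boundary of $\mathcal A$ and outside it. A \emph{$\nu$-curve} is an invariant $C^1$ graph over $\psi$ on which the lift of $P$ is conjugate to the translation by $2\pi\nu$. Thus $\Psi(\mathbb T\times\{I\})$ is a $\nu(I)$-curve for each $I\in\mathcal C$.

\begin{lemma}\label{unique}
For $P$ close to $P_0$ and $\nu\in\nu(\mathcal C)$, the $\nu$-curve is unique and depends continuously on $P$.
\end{lemma}

\begin{proof}
Every orbit on a $\nu$-curve is dense in it, so two $\nu$-curves that meet coincide. If they are disjoint, one lies above the other. The twist then makes their lifted circle maps strictly ordered. This is impossible for two maps with the same irrational rotation number (Ref.~\cite{Katok}, Sec.~11.1).

If $P_i\to P$, the parametrizations $\Psi_i(\cdot,I)$ are bounded in $C^2$. Every $C^1$ limit point parametrizes a $\nu$-curve of $P$, so uniqueness gives convergence of the curves.
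\end{proof}

The next lemma produces the clusters. Consider planar systems $\dot z=\delta X(z,t)$, $z=(x,y)$, with complete real flows. Assume that $X$ is divergence-free, continuous and periodic in $t$ with a fixed period $T'$, and entire in $z$. It may depend on $\delta$ and on other parameters, but is uniformly bounded on compact subsets of $\mathbb C^2$.

\begin{lemma}\label{trap}
Suppose that the time average $\bar X$ tends to $(y,-\sin x)$ as $\delta\to0$, uniformly in the parameters and on compact sets. For small $\delta$ there is a $T'$-periodic transported function $g=G\circ\Xi_t$, with $\Xi_t\to\mathrm{id}$ locally in $C^2$, uniformly in $t$ and in the parameters. At fixed $\delta$, $g(\cdot,0)\in L^1$ depends continuously on $X$. If the system is transformed by $(x,y,t)\to(-x,y,-t)$ or by $z\to-z$, then $g$ is transformed in the same way.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow from time $0$ to time $t$. Put $P=\phi_{T'}$ and $Q=P^{\ell}$, with $\ell=\lfloor1/(\delta T')\rfloor$. The substitution $z=\zeta+\delta\int_0^t(X-\bar X)(\zeta,t')\,dt'$ gives $\dot\zeta=\delta\bar X(\zeta)+O(\delta^2)$. By Gronwall's inequality, $Q$ tends to the time-one map of the pendulum on a fixed complex neighborhood of any compact real set.

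Choose an annulus of oscillating orbits whose interior contains $\partial U(\nu)$ for all $\nu\in\operatorname{supp}\mu$. In action-angle variables the limit map has the form $P_0$. It has $\nu'\neq0$, since the period of the pendulum has a positive derivative with respect to the energy. The map $Q$ is exact because it preserves the area enclosed by any closed curve. The KAM theorem therefore gives $\nu$-curves $\Gamma_\nu=\Psi(\partial U(\nu))$ of $Q$.

These curves are also invariant under $P$. Indeed, $\Gamma_\nu$ and $P\Gamma_\nu$ enclose equal areas, and both surround the origin because $P$ is close to the identity. Hence they meet. Both are $Q$-invariant, and $Q$-orbits are dense in $\Gamma_\nu$, so $\Gamma_\nu\subset P\Gamma_\nu$. Since both are simple closed curves, they coincide.

It follows that $G\circ\Psi^{-1}=\int\mathbf 1_{\Psi(U(\nu))}\,d\mu$ is $P$-invariant. Take $\Xi_t=\Psi^{-1}\circ\phi_t^{-1}$ for $0\le t<T'$, extended periodically. The function $g(\cdot,0)$ depends only on the curves $\Gamma_\nu$, so its continuity follows from Lemma~\ref{unique} and dominated convergence. Both symmetries preserve the pendulum and carry $\nu$-curves to $\nu$-curves, so the last claim follows from uniqueness.
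\end{proof}

We now prescribe a trial magnetization $M=\varepsilon m$, where $m(t)=\sum_{k\in\mathbb Z}m_ke^{ikt}$ has real coefficients and
\begin{align}
m_{c_j}=a_j\,,\qquad |m_k|\le\frac1{1+k^2}\quad\text{for all other }k\,.\label{trial}
\end{align}
All estimates below are uniform in $m$.

In the variables of Theorem~\ref{main}(ii), the equations of motion are
\begin{align}
\dot x=\delta_j\,y\,,\qquad \dot y=\delta_j\,a_j^{-1}\operatorname{Im}\big(m(t)e^{-ic_jt-ix}\big)\,.
\end{align}
Their average is the pendulum, so Lemma~\ref{trap} defines $g_j$. For small $\varepsilon$ its support stays in $|x|<\pi$, $|y|<2$. Thus $g_j$ is a $2\pi$-periodic transported function on the cylinder, and its particles are trapped forever.

For the background, take an annulus $|p|\le R$ with $\operatorname{supp}f_b$ in its interior. The time-$2\pi$ map is exact, since the Hamiltonian $p^2/2-\operatorname{Re}(Me^{-i\theta})$ is single-valued. It tends to $(\theta+2\pi p,p)$ on a complex neighborhood of the annulus. Apply the KAM theorem with $\mathcal C=\operatorname{supp}df_b$. The region above each $\nu$-curve is invariant, and hence so is
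\begin{align}
f_b\circ\Psi^{-1}=\int\mathbf 1_{\Psi(\{p>\nu\})}\,df_b(\nu)\,.
\end{align}
Transporting this function gives a $2\pi$-periodic density $b_0=f_b(J_t(\theta,p))$, where $J_t\to p$ locally in $C^2$. In particular, $b_0\to f_b$ in $L^1$, its support is uniformly bounded, and for small $\varepsilon$
\begin{align}
b_0=f_b(k)\qquad\text{when } |p-k|\le\gamma/2,\quad k\in\mathbb Z\,.\label{flat}
\end{align}

By Lemmas~\ref{unique} and \ref{trap}, $b_0$ and $g_j$ depend continuously on $m$ at fixed $\varepsilon$. Since the $m_k$ are real, $(\theta,p,t)\to(-\theta,p,-t)$ maps trajectories to trajectories. By uniqueness of the curves, it leaves $b_0$ and $g_j$ unchanged. Their magnetizations therefore have real Fourier coefficients.

\subsection{Self-consistent magnetization}

For numbers $\lambda_j$ with $|\lambda_j-D(c_j)/\kappa|\le1$, set
\begin{align}
f=\beta b_0+\sum_j\lambda_j\delta_jg_j\,.\label{ansatz}
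\end{align}
If $f_b\ne0$, the factor $\beta=1+o(1)$ is chosen to give $f$ the mass of $f_b$. Otherwise $\beta=1$. This $f$ satisfies Eq.~\eqref{vlasov} exactly, and it remains to impose Eq.~\eqref{selfc}.

\begin{lemma}\label{response}
The Fourier coefficients of $M[f]$ satisfy
\begin{align}
\varepsilon^{-1}M[f]_k=[1-D(k)]\,m_k+\kappa\sum_ja_j\lambda_j\mathbf 1_{k=c_j}+E_k\,,\qquad|E_k|\le\frac{\eta(\varepsilon)}{1+k^2}\,,\label{resp}
\end{align}
where $\eta(\varepsilon)\to0$ is independent of $k$, $m$ and $\lambda$. Each $E_k$ is real and continuous in $(m,\lambda)$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the time average, and let $\chi(p)$ be smooth and equal to $1/p$ for $|p|\ge\gamma/2$. Testing Eq.~\eqref{vlasov} for $b_0$ against $e^{i(\theta-kt)}\chi(p-k)$ gives
\begin{align}
\Big\langle\int b_0\,e^{i(\theta-kt)}\big[i(p-k)\chi(p-k)+F\chi'(p-k)\big]\,d\theta\,dp\Big\rangle=0\,.
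\end{align}
The factor $(p-k)\chi(p-k)$ differs from $1$ only in the strip of Eq.~\eqref{flat}, where $\int b_0e^{i\theta}d\theta=0$. Hence
\begin{align}
M[b_0]_k=i\Big\langle\int b_0\,e^{i(\theta-kt)}F\chi'(p-k)\,d\theta\,dp\Big\rangle\,.
\end{align}
On the supports of $b_0$ and $f_b$ we have $|F\chi'(p-k)|\le C\varepsilon/(1+k^2)$. Replacing $b_0$ by $f_b$ therefore makes an error $o(\varepsilon)/(1+k^2)$. Since $\int e^{i\theta}F\,d\theta=-i\pi\varepsilon m$, the main term is
\begin{align}
\pi\varepsilon m_k\int f_b\,\chi'(p-k)\,dp=-\pi\varepsilon m_k\int\frac{df_b}{p-k}=\varepsilon[1-D(k)]\,m_k\,.
\end{align}
The factor $\beta$ adds another error $o(\varepsilon)/(1+k^2)$.

For a cluster, $M[\delta_jg_j]=\varepsilon a_je^{ic_jt}Z(t)$, where $Z=\int e^{ix}g_j\,dx\,dy$ is periodic and tends uniformly to $\kappa$. Differentiating along trajectories gives
\begin{align}
\ddot Z=\int(iF-\delta_j^2y^2)\,e^{ix}g_j\,dx\,dy=O(\varepsilon)\,.
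\end{align}
The Fourier coefficients of $Z$ are thus $Z_0=\kappa+o(1)$ and $Z_l=O(\varepsilon/l^2)$ for $l\ne0$. This proves Eq.~\eqref{resp}. Reality and continuity follow from the previous subsection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The allowed pairs $(m,\lambda)$ form a compact convex set $\mathcal B\subset\ell^1\times\mathbb R^n$. By Eq.~\eqref{resp}, $M[f]=\varepsilon m$ holds precisely at the fixed points of the map
\begin{align}
m_k\mapsto\frac{E_k}{D(k)}\quad(k\ne c_1,\dots,c_n)\,,\qquad\lambda_j\mapsto\frac{D(c_j)}\kappa-\frac{E_{c_j}}{\kappa a_j}\,.\label{map}
\end{align}
Since $D(k)\neq0$ and $D(k)\to1$, we have $\inf_k|D(k)|>0$. For small $\varepsilon$, Lemma~\ref{response} shows that this map is continuous and sends $\mathcal B$ into itself. Schauder's theorem gives a fixed point. There the free coefficients $m_k$ are $o(1)$ in $\ell^1$, and $\lambda_j=D(c_j)/\kappa+o(1)$. This gives (i) and (ii), with $b=\beta b_0$ and $h_j=\lambda_j\delta_j$.

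To check that $f\ge0$, note that the clusters lie in disjoint strips, where $b=\beta f_b(c_j)$. If $h_j<0$, then $D(c_j)<0$, so $f_b(c_j)>0$ by Eq.~\eqref{empty}. Since $h_j\to0$, the sum is nonnegative.

For (iii), return to the original frame and index the Fourier modes by $c\in\Lambda$. Restrict $\mathcal B$ by requiring $m_{-c}=m_c$ and equal $\lambda_j$ for opposite clusters. Then $m(t)$ is real, and $(\theta,p)\to(-\theta,-p)$ commutes with the flow. By uniqueness of the curves, this reflection preserves $b_0$ and exchanges opposite clusters. Thus $E_{-c}=E_c$, and the map \eqref{map} preserves the restricted set.

For (iv), $f$ is built by composing Lipschitz functions with diffeomorphisms, so it is Lipschitz. Composition with diffeomorphisms $C^2$-close to the identity is uniformly bounded on $L^2$ and $H^2$, and hence on $H^s$. By density of smooth functions, it converges strongly to the identity. Applied to $(\theta,p)\mapsto(\theta,J_t)$, this gives $b\to f_b$ in $H^s$. It also bounds $G\circ\Xi_{j,t}$ in $H^s$. Rescaling $y$ then gives
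\begin{align}
\|h_jg_j\|_{H^s}\le C\delta_j^{3/2-s}\to0\,,
\end{align}
which completes the proof.
\end{proof}

\subsection{Quasi-homogeneous states}

A background is a staircase in momentum, with a plateau at every resonance. The plateaus can be made so narrow that any homogeneous state is approximated.

\begin{corollary}\label{dense}
Let $1\le s<3/2$, and let $f_0(p)\ge0$ have unit mass and belong to $H^s\cap L^1$. Choose any distinct $c_1,\dots,c_n$ in any lattice $\Lambda$. Every neighborhood of $f_0$ in $H^s\cap L^1$ contains, for all times, a Lipschitz solution of unit mass with $n$ trapped clusters moving at these velocities.
\end{corollary}

\begin{proof}
By density and a change of frame and scale, we may assume that $f_0\in C_c^\infty$ and $\Lambda=\mathbb Z$. Put $\alpha=3/2-s$, and fix $\tau$ with $(\tau+1)\alpha>2$.

The indicator of an interval of length $L\le1$ has $H^{s-1}$ norm at most $CL^\alpha$. On a bounded range, the complement of $\mathcal D$ is a union of intervals, with $O(q)$ of length $2\gamma q^{-\tau-1}$ for each $q$. We sum over its connected components and use the subadditivity of $L^\alpha$. This gives
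\begin{align}
\|1-\mathbf 1_{\mathcal D}\|_{H^{s-1}_{\rm loc}}\le C\gamma^\alpha\sum_{q\ge1}q^{1-(\tau+1)\alpha}=O(\gamma^\alpha)\,.\label{gaps}
\end{align}
Define $\varrho(p)=|\mathcal D\cap[0,1]|^{-1}\int_0^p\mathbf 1_{\mathcal D}$ and $f_b=f_0\circ\varrho$. This is a Lipschitz background with $f_b'=f_0'(\varrho)\varrho'$. As $\gamma\to0$, we have $f_0'(\varrho)\to f_0'$ in $H^1$ and $\varrho'\to1$ in $H^{s-1}_{\rm loc}$. Multiplication $H^1\times H^{s-1}\to H^{s-1}$ is continuous on the line, so $f_b\to f_0$ in $H^s\cap L^1$. A constant factor tending to $1$ restores the mass.

To make $D$ nonzero on $\mathbb Z$, replace $f_b$ by $(1-\xi)f_b+\xi f_b(\cdot-l)$, with the integer $l$ so large that the two supports are disjoint. Each $D(k)$ is affine in $\xi$. By Eq.~\eqref{empty}, it is at least $1$ at one end of $[0,1]$, and at both ends for all but finitely many $k$. Only finitely many $\xi$ are thus excluded, and we choose a small allowed one.

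Finally, let $\mu$ be Lebesgue measure on the part of $\mathcal D$ in a compact subinterval of $(0,1/2\pi)$. Then $G$ is Lipschitz, and it lies in $H^s$ by Eq.~\eqref{gaps}. Theorem~\ref{main} now applies.
\end{proof}

The exponent $3/2$ cannot be raised. The following statement adapts an argument of Lin and Zeng \cite{LinZeng} to the HMF model.

\begin{proposition}\label{sharp}
Let $s>3/2$ and $f_0\in H^s\cap L^1$. Suppose that $D^+(c)=1+\pi\int f_0'(p)\,dp/(p-c+i0)$ is bounded away from zero for real $c$. There is $d>0$ such that every solution satisfying Eq.~\eqref{periodic}, for any $v_0$ and $T$, and $\sup_t\|f-f_0\|_{H^s}\le d$ has $M\equiv0$.
\end{proposition}

\begin{proof}
For $c\in\Lambda$, let
\[
u_c(p)=\Big\langle\int e^{i(\theta-ct)}f\,d\theta\Big\rangle,\qquad \varphi_c(p)=\Big\langle\int e^{i(\theta-ct)}F\,\partial_p(f-f_0)\,d\theta\Big\rangle.
\]
The Fourier coefficients of $M$ are $M_c=\int u_c\,dp$, and Eq.~\eqref{vlasov} gives $(p-c)u_c+\pi M_cf_0'=-i\varphi_c$. Divide by $p-c+i\zeta$, integrate over $p$, and let $\zeta\downarrow0$. The left side tends to $D^+(c)M_c$. The right side is bounded by the $L^1$ norm of the Fourier transform of $\varphi_c$. This is at most $C\|\varphi_c\|_{H^{s-1}}$, because $s-1>1/2$. Parseval's identity in time now gives
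\[
\sum_c|M_c|^2\le C\sum_c\|\varphi_c\|_{H^{s-1}}^2\le C'd^2\sum_c|M_c|^2 ,
\]
so $M\equiv0$ if $d$ is small.
\end{proof}

The hypothesis holds for a Maxwellian of temperature $\Theta>1/2$. In that case $D^+\to1$ at infinity, and $\operatorname{Im}D^+=-\pi^2f_0'(c)$ vanishes only at $c=0$, where $D^+=1-1/(2\Theta)$.

\subsection{Clusters at rest}

Theorem~\ref{main} allows a cluster with $c_j=0$, which comes with a nonzero mean magnetization. Rivera and Navarro \cite{Rivera} suggested that a standing wave alone can trap particles at rest. This is correct, through the second-order effect that stabilizes Kapitza's pendulum \cite{LL}. It creates two wells, at $\theta=0$ and $\theta=\pi$, whose width in momentum is of order $\varepsilon$.

\begin{theorem}\label{rest}
Assume the hypotheses of Theorem~\ref{main}(iii), with $\Lambda=\omega(\mathbb Z+\frac12)$. Fix $h_0\ge0$, and put $A=\sum_ja_j^2/c_j^2$ and $\delta_0=\varepsilon\sqrt A$. For small $\varepsilon$ there is a solution with properties (i)--(iii) that contains, in addition to the terms of Eq.~\eqref{form}, two transported clusters $h_0(g_0+g_\pi)$. Here
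\begin{align}
g_0(\theta,p,0)=G\big(\Xi(2\theta,2p/\delta_0)\big)\,,\qquad g_\pi(\theta,p,t)=g_0(\theta+\pi,p,t+T)\,,
\end{align}
with $\Xi\to\mathrm{id}$ locally in $C^2$. The particles of $g_0$ stay in $|\theta|<\pi/2$, $|p|\le C\varepsilon$ forever, and $\langle M\rangle=0$ exactly.
\end{theorem}

\begin{proof}
We work in the original frame, with the symmetric trial functions used for (iii). After changing $\eta$ by a constant factor, Eq.~\eqref{resp} holds with $c\in\Lambda$ in place of $k$. We further restrict the free coefficients to $|m_c|\le\rho/(1+c^2)$, where $\rho=\sqrt{\eta+\varepsilon}$.

The function $m$ is real and even, and $m(t+T)=-m(t)$. Hence $w(t)=A^{-1/2}\int_0^tm$ is odd and $2T$-periodic, with $\langle w\rangle=0$ and $\langle w^2\rangle=A^{-1}\sum_cm_c^2/c^2\to1$. In the variables $x=2\theta$, $y=2p/\delta_0+2w\sin\theta$, the equation $\ddot\theta=-\varepsilon m\sin\theta$ becomes
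\begin{align}
\dot x=\delta_0\Big(y-2w\sin\frac x2\Big)\,,\qquad\dot y=\delta_0\Big(wy\cos\frac x2-w^2\sin x\Big)\,.
\end{align}
This field is divergence-free, has both symmetries of Lemma~\ref{trap}, and its average tends to the pendulum. That lemma gives $g_0$, with period $2T$.

Since $F(\theta+\pi,t+T)=F(\theta,t)$, the function $g_\pi$ is also transported. The sum $g_0+g_\pi$ has both symmetries and satisfies Eq.~\eqref{periodic}. Its magnetization $W$ therefore contains only frequencies in $\Lambda$, and $0\notin\Lambda$. Its mass is $O(\varepsilon)$, so
\begin{align}
\ddot W=\int(iF-p^2)\,e^{i\theta}(g_0+g_\pi)\,d\theta\,dp=O(\varepsilon^2)\,,
\end{align}
and $W_c=O(\varepsilon^2/c^2)$.

Now add $h_0(g_0+g_\pi)$ to Eq.~\eqref{ansatz}. This changes $\beta$ by $O(\varepsilon)$ and $E_c$ by $O(\varepsilon)/(1+c^2)$. Because $\eta+\varepsilon=o(\rho)$, the map \eqref{map} sends the restricted set into itself, and Schauder's theorem applies as before. The added term is nonnegative. Finally, $\langle M\rangle=0$ because $0\notin\Lambda$.
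\end{proof}

\subsection{Far-from-homogeneity states}

The construction also gives states of finite amplitude, in which every particle belongs to a cluster.

\begin{corollary}\label{large}
Let $\sum_ja_j=1$ and $S=\kappa/\!\int G\,dx\,dy\in(0,1)$. For arbitrarily large $V$ there are solutions of unit mass made only of $n$ trapped clusters. The clusters have velocities $Vc_j$ and masses $a_j+o(1)$, and
\begin{align}
M(t)=S\sum_ja_je^{iVc_jt}+o(1)\qquad(V\to\infty)\,.
\end{align}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $f_b=0$, so that $D=1$. By Eq.~\eqref{height}, cluster $j$ has mass $\varepsilon a_j/S+o(\varepsilon)$. Then use Eq.~\eqref{scaling}, with $V^{-2}$ equal to the total mass.
\end{proof}

Profiles concentrated near the origin give $S$ arbitrarily close to $1$. For two opposite clusters of equal weight and a point mass $\mu$, property (iii) makes the heights equal. The solution is then a single-level water-bag, formed by two patches that pass each other forever.

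\subsection{Classification of the exact states}

By Eq.~\eqref{height}, a cluster of Theorem~\ref{main} is a clump if $D(c_j)>0$ and a hole if $D(c_j)<0$. To leading order, each one obeys the relation between height, width and dielectric function that is familiar for an isolated hole \cite{Dupree}, whatever other clusters are present.

As an example, take the homogeneous water-bag $f_b=\mathbf 1_{|p|<p_0}/(4\pi p_0)$, with energy $u=1/2+p_0^2/6$. For any given $\Lambda$, it satisfies the hypotheses of Theorem~\ref{main} for almost every $p_0$, with $\gamma$ depending on $p_0$. Equation~\eqref{diel} gives
\begin{align}
D(c)=\frac{6u-7/2-c^2}{6u-3-c^2}\,.
\end{align}
The clusters are therefore holes when $6u-7/2<c^2<6u-3$, and clumps otherwise. In particular, self-consistency alone does not tie the speed or the number of clusters to the energy of the background.

The cluster patterns classified in Ref.~\cite{Rivera} all have exact counterparts. The velocities $\{\pm c\}$, with $\Lambda=c+2c\mathbb Z$, give the two-cluster state (H2C). Its magnetization is $M_x=2\varepsilon a\cos ct+o(\varepsilon)$, so the two-wave picture of Ref.~\cite{Antoniazzi} holds to leading order for all times. The sets $\{0,\pm c\}$ and $\{0,\pm rc,\pm c\}$, with $0<r<1$ rational, give three and five clusters (H3C and H5C). Their mean magnetization is nonzero, but can be an arbitrarily small fraction of the oscillation amplitude. Larger sets give any number of secondary clusters. Theorem~\ref{rest} adds a further class, with zero mean magnetization and two clusters at rest.

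\section{Conclusion}

Long-range systems can sustain several clusters of trapped particles that travel at different velocities. For the attractive HMF model, we have shown that such states are exact and permanent solutions of the Vlasov equation, with any number of clusters. They exist near every homogeneous state below the sharp regularity threshold $H^{3/2}$, and with a magnetization of order one at high energy. A standing wave of zero mean can also hold clusters at rest, as a second-order effect.

These are existence results. We have not shown that the states are stable, or that they are reached from the rectangular water-bags used in simulations, and we give no numerical value for the allowed range of $\varepsilon$. For three or more clusters, the velocity differences must be commensurate. Otherwise the frequencies of $M$ are dense, and the estimate of Lemma~\ref{response} acquires small divisors. That case and the extension to the Vlasov--Poisson system are left open.

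\end{document}
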